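\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{Tur\'an numbers of large grids and triangular pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $n$-vertex graph of average degree $d\gg n^{2/3}$ contains a square grid on $(1-o(1))d$ vertices. This is an asymptotic Erd\H{o}s--Gallai theorem for grids, and both the number of vertices and the exponent $2/3$ are best possible. More generally, for all $\eps>0$, $n$ and $a\le b$, every subgraph $H$ of the $a\times b$ grid satisfies
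\[
\ex(n,H)\le\bigl(v(H)/2+\eps ab\bigr)n+C_\eps\sqrt a\,n^{3/2}.
\]
For the triangular pyramid $\TP_k$ with $n^{1/3}\ll k\ll n^{1/2}$, we deduce that $\ex(n,\TP_k)=n^2/4+\Theta(k^2n)$.
\end{abstract}

\section{Introduction}

For a graph $G$, we write $v(G)$ and $e(G)$ for its order and size, $\deg(u)$ for the degree of a vertex $u$, and $G[S]$ for the subgraph induced by $S$. The number of edges with exactly one end in $S$ is $\partial_G(S)$. We put $[k]=\{1,\ldots,k\}$ and write $f\ll g$ for $f=o(g)$. The Tur\'an number $\ex(n,H)$ is the largest size of an $H$-free graph of order $n$, and the same notation is used for a family of forbidden graphs.

By the Erd\H{o}s--Gallai theorem~\cite{EG}, a graph of average degree $d$ contains a path on more than $d$ vertices. The order of the host graph plays no role, and disjoint cliques show that the bound is sharp. A graph containing a cycle is forced only if $d$ is also large in terms of $n$. We determine how large $d$ must be for grids to behave like paths.

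\begin{definition}
The grid $F_{a,b}$ has vertex set $[a]\times[b]$, two vertices being adjacent when their Euclidean distance is one. We write $F_t=F_{t,t}$. The triangular pyramid $\TP_k$ has vertices $v^i_j$, $1\le j\le i\le k+1$, and all edges of the forms $v^i_jv^i_{j+1}$, $v^i_jv^{i+1}_j$ and $v^i_jv^{i+1}_{j+1}$. The family $\cJ(\TP_k)$ consists of the subgraph-minimal graphs obtained from $\TP_k$ by deleting an independent set.
\end{definition}

For fixed $k\ge4$, Xiao, Yuan and Zhang~\cite{XYZ} proved that
\[
\ex(n,\TP_k)=\max_m\{m(n-m)+\ex(m,\cJ(\TP_k))\}+O_k(n)=n^2/4+\Theta_k(n^{4/3}).
\]
Thus the second-order term is governed by bipartite lattice graphs. Brada\v{c}, Janzer, Sudakov and Tomon~\cite{BJST} proved that $\ex(n,F_t)\le e^{O(t^5)}n^{3/2}$. They observed that the $(t-1)$-blow-up of a $C_4$-free graph is $F_t$-free, so that
\begin{equation}\label{eq:blowup}
\ex(n,F_t)=\Omega(\sqrt t\,n^{3/2})\qquad(t\ge2,\ n\ge t^2),
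\end{equation}
and asked for the correct dependence on $t$. Gao, Janzer, Liu and Xu~\cite{GJLX} improved the upper bound to $5t^{3/2}n^{3/2}$ for large $n$. Wang and Yang~\cite{WY} obtained the exponent $3/2$ for all products of two trees. For large grids, the density theorem of Fox and Sudakov~\cite{FS} gives a square grid on $\Omega(d^4/n^3)$ vertices in a graph of average degree $d$. None of these bounds gives a square grid on $\Omega(d)$ vertices when $d=o(n)$.

Our main result is uniform in all parameters.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ such that, for all positive integers $n$ and $a\le b$ and every subgraph $H$ of $F_{a,b}$ containing an edge,
\[
\ex(n,H)\le\bigl(v(H)/2+\eps ab\bigr)n+C\sqrt a\,n^{3/2}.
\]
\end{theorem}

Disjoint cliques of order $v(H)-1$ show that this is asymptotically sharp whenever $H$ is connected, $v(H)=\Omega(ab)$ and $ab\ll n\ll ab^2$. In particular,
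\[
\ex(n,F_t)=\bigl(1/2+o(1)\bigr)t^2n\qquad(t^2\ll n\ll t^3).
\]
By \eqref{eq:blowup}, this formula fails once $n/t^3$ is a large constant. The two constructions together show that $\ex(n,F_t)=\Theta(t^2n+\sqrt t\,n^{3/2})$ for all $t\ge2$ and $n\ge t^2$, with absolute constants. This includes the dependence on $t$ asked for in~\cite{BJST}.

We derive Theorem~\ref{thm:main} from a structural result that reduces sparse host graphs to dense ones. Pokrovskiy~\cite{Po} proved a reduction of this kind for trees of bounded degree.

\begin{theorem}\label{thm:core}
For all $A\ge1$ and $0<\eps\le1/2$ there is a constant $C$ with the following property. Let $a\le b$, $ab\le Ad$ and $d^2\ge Can$. Then every $F_{a,b}$-free graph with $n$ vertices and at least $dn$ edges has a nonempty subgraph with $N\le Cd$ vertices and at least $(1-\eps)dN$ edges.
\end{theorem}

For pyramids with polynomially many layers, we obtain the asymptotics of the Tur\'an number appearing in the formula of~\cite{XYZ}, and the order of the second-order term.

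\begin{theorem}\label{thm:pyramid}
If $n^{1/3}\ll k\ll n^{1/2}$, then
\[
\ex(n,\cJ(\TP_k))=\bigl(1/6+o(1)\bigr)k^2n
\quad\text{and}\quad
\ex(n,\TP_k)=n^2/4+\Theta(k^2n).
\]
\end{theorem}

As in~\cite{GJLX}, we build a grid by repeatedly replacing one vertex of a walk, staying inside a family in which every vertex has many replacements. As in~\cite{WY}, walks are weighted according to the simple random walk. Finding such a family by successive deletions loses a factor of the length of the walks. We take instead the support of a solution to a system of linear equations. The dimension count follows the idea of the Golod--Shafarevich inequality~\cite{GS} and of the quantum local lemma~\cite{AKS}. We also make every walk meet every set of replacements only a few times.

Section~\ref{sec:prelim} constructs these families and proves Theorem~\ref{thm:core}. Theorems~\ref{thm:main} and~\ref{thm:pyramid} are proved in Section~\ref{sec:main}, together with an application to Ramsey numbers. Section~\ref{sec:end} contains open problems.

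\section{Preliminaries and auxiliary estimates}\label{sec:prelim}

We begin with the dimension count and turn it into an embedding criterion stated in terms of random walks. We then verify the criterion for graphs in which small sets expand, and use this to prove Theorem~\ref{thm:core}.

Let $\Gamma$ be a finite directed multigraph with all out-degrees equal to $D\ge4$. A walk of length $L$ is a sequence $e_1\cdots e_L$ of consecutive arcs. Its vertex at \emph{position} $i\in[L]$ is the head of $e_i$. Let $p_\ell(u,X)$ be the probability that a uniformly random walk of length $\ell$ from $u$ ends in $X$.

Suppose that the walks of length two are partitioned into \emph{blocks}, so that all members of a block have the same first vertex and the same last vertex. A \emph{flip} of a walk at a position $i<L$ is obtained by replacing $e_ie_{i+1}$ with any member of its block, possibly itself. A family of walks is \emph{$s$-rich} if each member has, at each position $i<L$, more than $s$ flips in the family.

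\begin{lemma}\label{lem:rich}
Let $s,q,L$ be positive integers and $0<\theta\le1/2$. Suppose that at most $\theta D^2/(8s)$ blocks start at each vertex. Let $\cX$ be a family of vertex sets, and let $\sigma_1,\ldots,\sigma_L$ be positive numbers. Suppose that for each $j\in[L]$ there is an $\ell\in[j]$ with $p_\ell(u,X)\le(1-\theta)^\ell\sigma_j$ for all vertices $u$ and all $X\in\cX$. If
\begin{equation}\label{eq:hyp}
2|\cX|\sum_{\substack{j_1,\ldots,j_q\ge1\\ j_1+\cdots+j_q\le L}}\ \prod_{r=1}^q4\sigma_{j_r}<1,
\end{equation}
then there is a nonempty $s$-rich family of walks of length $L$, each of which visits each $X\in\cX$ at fewer than $q$ positions.
\end{lemma}

\begin{proof}
Put $\mu=(1-\theta)D\ge2$ and $\rho=\theta D^2/8$. For each block $B$, fix $s$ linear forms on $\mathbb R^B$ given by the rows of a Vandermonde matrix with distinct nodes. Let $K_B$ be their common kernel. Any set of at most $s$ columns is independent, so each nonzero vector of $K_B$ has more than $s$ nonzero coordinates. The blocks starting at any one vertex carry at most $\rho$ forms in total.

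We shall choose sets of arcs $E_1,\ldots,E_L$. For $0\le i\le j\le L$, let $W_{ij}(u,v)$ be the space of real functions $\psi$ on the walks $e_{i+1}\cdots e_j$ from $u$ to $v$ such that
\begin{itemize}
\item[(i)] $\psi$ vanishes unless $e_h\in E_h$ for all $i<h\le j$;
\item[(ii)] for $i<h<j$, if $e_he_{h+1}$ ranges over a block $B$ and the other arcs are fixed, then the values of $\psi$ form a vector of $K_B$.
\end{itemize}
Here $W_{ii}(u,v)$ is $\mathbb R$ if $u=v$ and is zero otherwise. Write
\[
W_i(u)=\bigoplus_vW_{iL}(u,v),\qquad w_{ij}(u,v)=\dim W_{ij}(u,v),\qquad f_i(u)=\dim W_i(u).
\]
The support of every function in $W_0(u)$ is $s$-rich. It therefore suffices to find a nonzero such function that vanishes on the unwanted walks.

Omitting condition (ii) at a single position $h$ gives
\begin{equation}\label{eq:cut}
W_{ij}(u,v)\subseteq\bigoplus_zW_{ih}(u,z)\otimes W_{hj}(z,v)\qquad(i\le h\le j).
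\end{equation}
Let $i<h<L$ and $\psi\in\bigoplus_zW_{ih}(u,z)\otimes W_h(z)$. Take a form belonging to a block from $y$ to $y'$ and apply it to $\psi$ in the variables $e_h,e_{h+1}$. The conditions at positions at most $h-2$ and at least $h+2$ are preserved, so the result lies in $W_{i,h-1}(u,y)\otimes W_{h+1}(y')$. Moreover, $\psi\in W_i(u)$ exactly when all these results vanish. Hence
\begin{equation}\label{eq:GS}
\sum_zw_{ih}(u,z)f_h(z)\le f_i(u)+\rho\Bigl(\max_{y'}f_{h+1}(y')\Bigr)\sum_yw_{i,h-1}(u,y).
\end{equation}

We choose $E_L,E_{L-1},\ldots,E_1$ in this order so that
\begin{equation}\label{eq:uniform}
\mu^{L-i}\le f_i(u)\le2\mu^{L-i}\qquad\text{for all $i$ and $u$}.
\end{equation}
Note that $f_L(u)=1$ and that $f_i$ depends only on $E_{i+1},\ldots,E_L$. Suppose that \eqref{eq:uniform} holds for all indices greater than $i$, and initially let $E_{i+1}$ contain every arc. If $i=L-1$, then $f_i(u)=D\ge\mu$. Otherwise, \eqref{eq:GS} with $h=i+1$ gives
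\[
f_i(u)\ge D\mu^{L-i-1}-2\rho\mu^{L-i-2}\ge\mu^{L-i},
\]
since $2\rho\le\theta D\mu$. Removing an arc $uz$ from $E_{i+1}$ lowers $f_i(u)$ by at most $f_{i+1}(z)\le\mu^{L-i}$ and does not change $f_i$ elsewhere. For each $u$, we remove arcs leaving $u$ one at a time until $f_i(u)\le2\mu^{L-i}$. This gives \eqref{eq:uniform}.

Fix $i$ and $u$, and put $m_h=\mu^{i-h}\sum_zw_{ih}(u,z)$. Then $m_i=1$. For $i<h<L$, \eqref{eq:GS} and \eqref{eq:uniform} give
\[
m_h\le2+2\rho\mu^{-2}m_{h-1}\le2+m_{h-1}/2,
\]
so $m_h\le4$. Now let $j\ge1$ with $i+j\le L$, and let $\ell\in[j]$ be as in the hypothesis. Apply \eqref{eq:cut} at $h=i+j-\ell$ and bound the dimension of the second factor by the number of walks. For every $X\in\cX$, we obtain
\begin{equation}\label{eq:spread}
\sum_{z\in X}w_{i,i+j}(u,z)\le\sum_yw_{i,i+j-\ell}(u,y)\,D^\ell p_\ell(y,X)\le4\mu^j\sigma_j.
\end{equation}

Finally, fix a vertex $u$. Given $X\in\cX$ and $0=i_0<i_1<\cdots<i_q\le L$, restrict the functions of $W_0(u)$ to the walks that lie in $X$ at positions $i_1,\ldots,i_q$. By \eqref{eq:cut}, the image is contained in
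\[
\bigoplus_{z_1,\ldots,z_q\in X}W_{0i_1}(u,z_1)\otimes\cdots\otimes W_{i_{q-1}i_q}(z_{q-1},z_q)\otimes W_{i_q}(z_q).
\]
By \eqref{eq:uniform} and \eqref{eq:spread}, this space has dimension at most $2\mu^L\prod_r4\sigma_{i_r-i_{r-1}}$. By \eqref{eq:hyp}, the ranks of all these restriction maps sum to less than $\mu^L\le f_0(u)$. Some nonzero $\psi\in W_0(u)$ thus lies in all their kernels, and its support is the required family.
\end{proof}

For an undirected graph, $p_\ell(u,v)$ denotes the $\ell$-step transition probability of the simple random walk. The next proposition finds a grid when these probabilities are small.

\begin{proposition}\label{prop:embed}
Let $a\le b$, $q$ and $\ell$ be positive integers, and let $0<\theta\le1/2$. Let $Q$ be a nonempty graph with at most $n$ vertices and minimum degree at least $\delta>0$, in which $p_\ell(u,v)\le\tau$ for all $u,v$. Put
\[
\Phi=\frac{400a}{\theta}\left(\frac{q\ell}{\delta}+\frac{b\tau}{(1-\theta)^\ell}\right).
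\]
If $\theta\delta^2\ge16aqn$ and $2n^4\Phi^q<1$, then $Q$ contains $F_{a,b}$.
\end{proposition}

\begin{proof}
Let $s=aq$, $L=a+b$ and $\beta=\lceil16s/\theta\rceil\le17s/\theta$. Let $D\ge4$ be a common multiple of the degrees in $Q$. Form $\Gamma$ by placing $D/\deg(u)$ arcs from each vertex $u$ to each of its neighbors. The random walk in $\Gamma$ is then the simple random walk in $Q$.

Fix vertices $u,w$, possibly equal. For each common neighbor $v$, number the walks of $\Gamma$ of the form $u\to v\to w$ by $1,2,\ldots$; there are at most $D^2/\delta^2$ of them. The walks from $u$ to $w$ receiving a given number form a \emph{layer}, and they have distinct middle vertices. Split each layer into blocks of size $\beta$ and at most one smaller block. Layers with the same set of middle vertices are split in the same way. The number of blocks starting at $u$ is at most
\[
D^2/\beta+nD^2/\delta^2\le\theta D^2/(8s).
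\]
Let $\cX$ consist of the sets of middle vertices of the blocks. For fixed $u,w$, the sets of middle vertices of the layers are nested, so at most $n$ of them are distinct. Hence $|\cX|\le n^4$.

Put $y=2\beta/\delta$ and $x=\beta\tau(1-\theta)^{-\ell}$. In Lemma~\ref{lem:rich} we may take $\sigma_j=y$ for $j<\ell$ and $\sigma_j=x$ for $j\ge\ell$. Group the terms of the sum in \eqref{eq:hyp} by the number $m$ of indices $r$ with $j_r\ge\ell$. Since $\binom Lm\le L^m/m!\le e^q(L/q)^m$, this sum is at most
\[
4^q\sum_{m=0}^q\binom qm(\ell y)^{q-m}\binom Lmx^m\le\bigl(4e(\ell y+xL/q)\bigr)^q\le\Phi^q.
\]
Thus the lemma applies. Let $\mathcal F$ be the family it provides.

Start with any walk in $\mathcal F$. For $i=1,\ldots,a$, and for each $i$ for $j=1,\ldots,b$, replace the current walk by a flip in $\mathcal F$ at position $a-i+j$. Map $(i,j)$ to the resulting vertex at that position. At this moment the preceding position holds the image of $(i,j-1)$ if $j>1$, and the following position holds the image of $(i-1,j)$ if $i>1$. We therefore obtain a homomorphism from $F_{a,b}$ to $Q$.

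At every step, the embedded part of each row $\{i\}\times[b]$ lies on a single walk of $\mathcal F$. Consequently, each $X\in\cX$ contains fewer than $aq=s$ used vertices. More than $s$ flips are available, and they have distinct middle vertices in one set $X\in\cX$. We can thus always choose an unused vertex, which makes the homomorphism injective.
\end{proof}

To bound $p_\ell(u,v)$, we use a standard argument for random walks on graphs in which small sets expand; compare~\cite{GMT}.

\begin{lemma}\label{lem:walk}
Let $Q$ have all degrees between $\delta>0$ and $\Delta$. Suppose that $\partial_Q(S)\ge\phi\sum_{u\in S}\deg(u)$ whenever $|S|\le M$, where $0<\phi\le1$. If $\ell\ge2$ and $(1-\phi^2/2)^{\ell-2}\le\delta/M$, then $p_\ell(u,v)\le2\ell\Delta/(\delta M)$ for all $u,v$.
\end{lemma}

\begin{proof}
Put $\kappa=1-\phi^2/2$ and $\langle g,g'\rangle=\sum_u\deg(u)g(u)g'(u)$. Let $Pg(u)$ be the average of $g$ over the neighbors of $u$. Then $P$ is self-adjoint, and the Cauchy--Schwarz inequality gives $|Pg(u)|\le\|g\|/\delta$.

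Let $g\ge0$ be supported on at most $M$ vertices. Applying the hypothesis to the level sets of $g^2$ and then using the Cauchy--Schwarz inequality, we get
\[
\phi\|g\|^2\le\sum_{uw\in E(Q)}|g(u)^2-g(w)^2|\le\bigl(\|g\|^2-\langle g,Pg\rangle\bigr)^{1/2}\sqrt2\,\|g\|.
\]
Hence $\langle g,Pg\rangle\le\kappa\|g\|^2$. Since $P$ has nonnegative entries, its compression to any set of at most $M$ vertices has norm at most $\kappa$.

Fix $v$, and let $\xi=2/(\delta M)$. Define $g_0=\mathbf 1_v/\deg(v)$ and $g_{j+1}=\max\{Pg_j-\xi,0\}$. By induction, $P^jg_0\le g_j+j\xi$ and $\langle Pg_j,\mathbf 1\rangle\le1$. Thus each $g_j$ with $j\ge1$ is supported on at most $1/(\xi\delta)=M/2$ vertices. We have $\|g_1\|\le\|Pg_0\|\le1/\delta$, and for $j\ge1$,
\[
\|g_{j+1}\|^2\le\langle g_{j+1},Pg_j\rangle\le\kappa\|g_{j+1}\|\,\|g_j\|.
\]
It follows that
\[
\frac{p_\ell(u,v)}{\deg(v)}=P^\ell g_0(u)\le Pg_{\ell-1}(u)+(\ell-1)\xi\le\frac{\kappa^{\ell-2}}{\delta^2}+(\ell-1)\xi\le\ell\xi.\qedhere
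\]
\end{proof}

We now show that a sparse grid-free graph has a much smaller subgraph of almost the same average degree. The loss is small enough for the step to be iterated.

\begin{lemma}\label{lem:step}
For every $A\ge1$ there is a constant $C_0$ with the following property. Let $a\le b$ and $ab\le Ad$, and let $G$ be an $F_{a,b}$-free graph with $n$ vertices and at least $dn$ edges. Suppose that
\[
\omega=n/d\ge C_0\qquad\text{and}\qquad\lambda=d^2/(an)\ge C_0,
\]
and put $\gamma=\min\{\lambda,\omega\}^{-0.01}$. Then $G$ has a nonempty subgraph with $n'\le n/8$ vertices and at least $(1-3\gamma)dn'$ edges.
\end{lemma}

\begin{proof}
Throughout, $C_0$ is sufficiently large in terms of $A$. After deleting edges, we may assume that $e(G)\le2dn$. Let $M=n\omega^{-0.1}\le n/32$ and $\Delta=4dn/(\gamma M)$. The set $Z$ of vertices of degree greater than $\Delta$ satisfies $|Z|\le\gamma M$.

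Start with $Q=G-Z$. As long as there is a nonempty set $S\subseteq V(Q)$ with
\[
|S|\le M\qquad\text{and}\qquad\partial_Q(S)<\gamma\bigl(d|S|+e(Q[S])\bigr),
\]
remove $S$ from $Q$ and call it a \emph{piece}. We claim that every vertex is removed.

Suppose that the process stops at a nonempty graph $Q$. Considering single vertices shows that $Q$ has minimum degree at least $\delta=\gamma d$. For $|S|\le M$, we also have
\[
\sum_{u\in S}\deg_Q(u)=2e(Q[S])+\partial_Q(S)\le3\partial_Q(S)/\gamma.
\]
Set
\[
\ell=\lfloor20\gamma^{-2}\ln\omega\rfloor,\qquad\theta=\gamma^2/1000,\qquad q=\lceil100\ln\lambda\rceil.
\]
Then $(1-\gamma^2/18)^{\ell-2}\le1/\omega\le\delta/M$. By Lemma~\ref{lem:walk} with $\phi=\gamma/3$, all $\ell$-step transition probabilities in $Q$ are at most
\[
\tau=\frac{8\ell n}{\gamma^2M^2}=\frac{8\ell}{\gamma^2\omega^{0.8}d}.
\]

We check the two conditions of Proposition~\ref{prop:embed}. First,
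\[
\theta\delta^2=\gamma^4\lambda an/1000\ge\lambda^{0.96}an/1000\ge16aqn.
\]
Next, we have $(1-\theta)^{-\ell}\le e^{2\theta\ell}\le\omega^{0.04}$, $d/a=\lambda\omega$, $q\le\lambda$ and $\gamma^{-1}\le\omega^{0.01}$. Therefore
\[
\Phi=O\left(\frac{q\ln\omega}{\gamma^5\lambda\omega}+\frac{A\ln\omega}{\gamma^6\omega^{0.76}}\right)=O\bigl(A\omega^{-0.7}\ln\omega\bigr),
\]
and so $\Phi\le\omega^{-1/2}$. Since $a^2\le Ad$, we have $d\le A(\lambda\omega)^2$ and hence $n=\omega d\le(\lambda\omega)^3$. Also,
\[
\omega^{q/2}\ge\omega^{25\ln\lambda}\lambda^{25\ln\omega}\ge(\lambda\omega)^{25}.
\]
Thus $2n^4\Phi^q<1$, and $Q$ contains $F_{a,b}$. This contradiction proves the claim.

The pieces now partition $V(G)\setminus Z$, and at most $\gamma(dn+e(G))\le2\gamma e(G)$ edges join different pieces. Merge the pieces into sets $X_1,\ldots,X_m$, each of size between $M$ and $3M$. Then
\[
\sum_ie(G[X_i\cup Z])\ge(1-2\gamma)dn,\qquad\sum_i|X_i\cup Z|\le(1+\gamma)n.
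\]
Hence some $G[X_i\cup Z]$ has at least $(1-3\gamma)d$ edges per vertex. Its order is at most $4M\le n/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $C$ be large in terms of $A$ and $\eps$, and put $n_0=n$ and $d_0=d$. Given a subgraph with $n_j$ vertices and at least $d_jn_j$ edges, define $\omega_j,\lambda_j,\gamma_j$ as in Lemma~\ref{lem:step}. If $\omega_j<C$, stop. Otherwise, apply that lemma with $2A$ in place of $A$, and put $d_{j+1}=(1-3\gamma_j)d_j$.

Each step gives $\omega_{j+1}\le\omega_j/4$ and $\lambda_{j+1}\ge2\lambda_j$. Both parameters are at least $C$ whenever a step is performed. Thus, at any stage, the sum over the steps performed so far satisfies
\[
\sum_j\gamma_j\le\sum_j\bigl(\lambda_j^{-0.01}+\omega_j^{-0.01}\bigr)=O(C^{-0.01}),
\]
which is at most $\eps/3$. Hence $d_j\ge(1-\eps)d$ throughout. In particular, $ab\le2Ad_j$, so the lemma remains applicable. When the process stops, $n_j<Cd_j\le Cd$.
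\end{proof}

\section{The asymptotic results for grids and pyramids}\label{sec:main}

We first treat dense host graphs, and then deduce Theorems~\ref{thm:main} and~\ref{thm:pyramid}. The dense case is a variant of the connected matching method of \L uczak~\cite{Lu}, which was applied to grids in~\cite{MSST}. We use the following theorem of Perles (see~\cite{MP}): a graph of average degree greater than $p-2$ contains every caterpillar on $p$ vertices.

\begin{lemma}\label{lem:dense}
For all $0<\eta<1$ and $K\ge1$ there is a constant $c>0$ with the following property. Let $H\subseteq F_{a,b}$, $a\le cd$ and $v(H)\le(2-\eta)d$. Then every nonempty graph $G$ with $N\le Kd$ vertices and at least $dN$ edges contains $H$.
\end{lemma}

\begin{proof}
Let $\delta=\eta/(8K)$. Choose $\zeta>0$ sufficiently small in terms of $\delta$, and then choose $c$ sufficiently small. Note that $N>d\ge a/c$. Szemer\'edi's regularity lemma (see~\cite{KS}) gives disjoint clusters of a common size $m=\Omega_\zeta(N)$ such that all but $\delta N^2\le\eta dN/8$ edges lie in $\zeta$-regular pairs of density at least $\delta$. The graph $R$ on the clusters formed by these pairs has average degree at least $(2-\eta/4)d/m$. By the choice of $c$, the ratio $a/m$ is as small as we wish.

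We construct a caterpillar $T$ and a homomorphism $H\to T$. Call a vertex $(i,j)$ odd or even according to the parity of $i+j$. Start with two adjacent nodes, the current odd node and the current even node. Process the columns $[a]\times\{j\}$ in order, mapping each vertex of $H$ to the current node of its parity. A node is \emph{full} once it has received at least $(1-\eta/4)m$ vertices. Before each column, if a current node is full, replace one such node by a new node of $T$ adjacent to the other current node.

At most one node changes between consecutive columns, so this is a homomorphism. A replaced node never gains another neighbor, so $T$ is a caterpillar. A full node receives vertices from at most one further column. Hence each node receives at most $(1-\eta/4)m+2a\le(1-\eta/8)m$ vertices. All but at most two nodes are full, so
\[
v(T)-2\le\frac{v(H)}{(1-\eta/4)m}\le(2-\eta/2)\frac dm.
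\]
By the theorem of Perles, $T\subseteq R$. This assigns a cluster to each vertex of $H$.

Embed the vertices of $H$ one at a time, column by column. The \emph{candidates} for a vertex $y$ are the unused vertices of its cluster that are adjacent to the images of all its embedded neighbors. We maintain that a vertex with $j$ embedded neighbors has at least $(\delta/4)^j\eta m/8$ candidates. This always holds for $j=0$, and the bound exceeds $4\zeta m$ for all $j\le4$.

When embedding $x$, choose a candidate adjacent to at least a $\delta/2$ fraction of the candidates of each unembedded neighbor of $x$. By regularity, this requirement excludes at most $4\zeta m$ vertices. Once the first neighbor of $y$ has been embedded, at most $2a\le(\delta/4)^4\eta m/8$ further vertices are used before $y$ itself. The bound on the candidates is therefore maintained, and the embedding can be completed.
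\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1/2$. Let $C$ be large, put $d=v(H)/2+\eps ab+C\sqrt{an}$, and suppose that $G$ is an $H$-free graph with $n$ vertices and at least $dn$ edges. Then $G$ is $F_{a,b}$-free, $ab\le d/\eps$ and $d^2\ge C^2an$. Since $n>d$, we also have $d\ge C^2a$.

Put $d'=(1-\eps/2)d$. By Theorem~\ref{thm:core}, $G$ has a nonempty subgraph with $N\le Kd'$ vertices and at least $d'N$ edges, where $K$ depends only on $\eps$. As $v(H)\le ab$, we have
\[
v(H)\le\frac{2d}{1+2\eps}\le(2-\eps)d'.
\]
Lemma~\ref{lem:dense} now gives a copy of $H$, a contradiction.
\end{proof}

For pyramids, we use the following standard consequence of the regularity lemma and the Key Lemma of~\cite{KS}.

\medskip
\noindent$(*)$ For every $\alpha>0$ there is a $c>0$ such that every $N$-vertex graph with at least $\alpha N^3$ triangles contains every $3$-colorable graph of maximum degree at most $6$ on at most $cN$ vertices.
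\medskip

\begin{proof}[Proof of Theorem~\ref{thm:pyramid}]
Along the three types of edges of $\TP_k$, the quantity $i-2j$ changes by $-2$, $1$ and $-1$. Its residue modulo $3$ is thus a proper coloring. Let $B$ be obtained by deleting the class of residue $0$, so that $v(B)=k^2/3+O(k)$. Following the coordinates in~\cite{XYZ}, send $v^i_j$ to $(i,\lceil(i-2j)/3\rceil)$. This map is injective on $B$, since $i-2j$ has the same parity as $i$. It sends edges to pairs at distance one. Hence $B\subseteq F_{k+1}$ for $k\ge3$.

Since $B$ contains a member of $\cJ(\TP_k)$ and $n\ll k^3$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:B}
\ex(n,\cJ(\TP_k))\le\ex(n,B)\le\bigl(1/6+o(1)\bigr)k^2n.
\end{equation}
The triangles $v^i_jv^{i+1}_jv^{i+1}_{j+1}$ with $3\mid i-2j$ are vertex-disjoint, and their number is $s=k^2/6+O(k)$. Every member of $\cJ(\TP_k)$ therefore has a matching of size $s$. Thus $K_{s-1,n-s+1}$ is $\cJ(\TP_k)$-free, which proves the first assertion. Likewise, a complete tripartite graph with one part of size $s-1$ is $\TP_k$-free. Taking the other two parts as equal as possible gives
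\begin{equation}\label{eq:twelve}
\ex(n,\TP_k)\ge n^2/4+\bigl(1/12-o(1)\bigr)k^2n.
\end{equation}

For the upper bound, suppose that $G$ is $\TP_k$-free with $e(G)\ge n^2/4+Ck^2n$, where $C$ is a large absolute constant. Repeatedly delete a vertex whose degree is less than half the current order. This never decreases $e(G)-v(G)^2/4$, so at least $k\sqrt n\gg k^2$ vertices remain. After renaming, we may assume that $G$ has minimum degree at least $n/2$, while still $k^2\ll n\ll k^3$.

By $(*)$, $G$ has $o(n^3)$ triangles. Hence some neighborhood contains a set $A_1$ of size $\lfloor n/2\rfloor$ spanning $o(n^2)$ edges. Let $A_2=V(G)\setminus A_1$. By the degree condition, only $o(n^2)$ pairs between $A_1$ and $A_2$ are nonadjacent. Let $U_i$ be the set of vertices with fewer than $n/100$ neighbors in $A_i$. The sets $U_1,U_2$ are disjoint; put $Z=V(G)\setminus(U_1\cup U_2)$.

Each vertex of $Z$ lies in at least $(10^{-4}-o(1))n^2$ triangles. If $|Z|\ge2$ and $S$ is a uniformly random set of $|Z|$ vertices, then $G[Z\cup S]$ has $\Omega(|Z|^3)$ triangles in expectation. By $(*)$, $|Z|=O(k^2)$.

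Any six vertices of $U_i$ have at least $0.4n$ common neighbors in $A_{3-i}$. Since $v(\TP_k)=o(n)$, a copy of $B$ in $G[U_i]$ would extend greedily to $\TP_k$. Both graphs $G[U_i]$ are therefore $B$-free, and \eqref{eq:B} gives
\[
e(G)\le|U_1||U_2|+2\ex(n,B)+|Z|n\le n^2/4+O(k^2n).
\]
The implied constant does not depend on $C$, a contradiction.
\end{proof}

Let $R_r(H)$ be the least $N$ such that every $r$-coloring of the edges of $K_N$ contains a monochromatic copy of $H$. Because Theorem~\ref{thm:main} is uniform, it determines the order of this number for grids in both parameters.

\begin{corollary}
For all $r,t\ge2$, we have $R_r(F_t)=\Theta(rt^2+r^2t)$, with absolute constants.
\end{corollary}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:main} to the largest color class. For the lower bound, take $r$ parts of size $\lfloor t^2/2\rfloor-1$ and color each edge by the first part that it meets. No color contains a matching of size $\lfloor t^2/2\rfloor$, so $R_r(F_t)=\Omega(rt^2)$.

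By~\cite{CG}, some complete graph of order $\Omega(r^2)$ has an $(r-1)$-coloring with no monochromatic $C_4$. Take its $(t-1)$-blow-up and use the last color inside the parts. By the observation preceding \eqref{eq:blowup}, there is no monochromatic $F_t$. Hence $R_r(F_t)=\Omega(r^2t)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

Lemma~\ref{lem:rich} and the random walk estimate reduce the Tur\'an problem for a large grid to the dense case. As a result, disjoint cliques are asymptotically extremal for $F_t$ when $t^2\ll n\ll t^3$, while blow-ups of $C_4$-free graphs are optimal up to a constant factor when $n\ge t^3$.

For pyramids, Theorem~\ref{thm:pyramid} does not determine the coefficient of $k^2n$ in $\ex(n,\TP_k)$.

\begin{problem}
Is \eqref{eq:twelve} sharp? That is, is $\ex(n,\TP_k)=n^2/4+(1/12+o(1))k^2n$ whenever $n^{1/3}\ll k\ll n^{1/2}$?
\end{problem}

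The condition $k\gg n^{1/3}$ arises from placing a honeycomb inside a square grid. The natural analogue of \eqref{eq:blowup} is a blow-up, with parts of order $k$, of a densest graph of girth eight. It has $\Theta(k^{2/3}n^{4/3})$ edges, which is comparable to $k^2n$ when $k$ has order $n^{1/4}$.

\begin{problem}
Is $\ex(n,\cJ(\TP_k))=\Theta(k^2n+k^{2/3}n^{4/3})$ for all $k\ge4$ and $n\ge k^2$?
\end{problem}

The last question asks how far the lattice structure is needed.

\begin{problem}
Given $\Delta$, is there a $c>0$ such that every connected planar bipartite graph $H$ with $h$ vertices and maximum degree at most $\Delta$ satisfies $\ex(n,H)=(1/2+o(1))hn$ whenever $h\ll n\le h^{1+c}$?
\end{problem}

\end{document}
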